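\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\To}{\longrightarrow}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[]{Short proofs on renormings of the dual of James tree spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Avil\'es on strictly convex and Kadec
renormings of the dual of a James tree space $JT$. His two counterexamples,
one weakly compactly generated and the other weakly Lindel\"of determined,
are obtained from a single application of Zorn's lemma to well ordered sets
of real numbers. No stationary set is needed.
\end{abstract}

\maketitle

A norm is called strictly convex when the midpoint of two different unit
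vectors always has norm less than one, and Kadec when its unit sphere inherits
the same topology from the weak topology as from the norm. Both properties
hold if the norm is locally uniformly rotund (LUR), that is, if $x_n\to x$
whenever $\|x_n\|=\|x\|=1$ and $\|x_n+x\|\to2$. By the work of Fabian and
Godefroy \cite{FabGod}, duals of Asplund spaces can always be given an LUR
norm. Avil\'es \cite{Aviles} showed that this does not extend to duals of
spaces without copies of $\ell_1$. He found a weakly compactly generated James
tree space whose dual has a strictly convex renorming but no Kadec renorming,
and a weakly Lindel\"of determined one whose dual has neither. He derived these
examples from two general theorems, one on countable unions of antichains and
one on Baire trees. The purpose of this note is to prove the two theorems and
the existence of the two examples in a simpler way.\\

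Section~\ref{secJT} contains the notation and three elementary facts about the
spaces $JT$.\\

In Section~\ref{secmu} we attach to each equivalent norm on $JT^\ast$ an
increasing function $\mu$ on the completed tree $\bar T$, namely the distance
from the origin to a certain convex set. This is an adaptation of the function
$\mu$ that Haydon \cite{HaydonBaire,Haydontrees} introduced for spaces of
continuous functions on trees, and the notion of a bad point is also his. All
the negative results follow from one observation about $\mu$,
Proposition~\ref{key}.\\

In Sections~\ref{secspecial} and~\ref{secBaire} we deduce the two general
theorems, with one paragraph for the negative part of each. The projections on
the bidual, the norming functionals and the recursive choice of maximal
antichains used in \cite{Aviles} are not required. The positive implication in
Section~\ref{secspecial} follows from two published results, as it does in
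\cite{Aviles}.\\

In Section~\ref{secKurepa} we give the examples, and this is where most is
saved. The weakly Lindel\"of determined space of \cite{Aviles} is built on a
tree of Todor\v{c}evi\'c \cite{Todorcevic}. It needs a stationary and
costationary subset of $\omega_1$ and a proof that the tree is Baire, which is
done there by a saturation argument of length $\omega_1$. We use a tree of well
ordered subsets of $\mathbb R$ instead, and a variant of an argument of Kurepa
\cite{Kurepa} then gives both examples at once. That section is independent of
Sections~\ref{secspecial} and~\ref{secBaire}.

\section{Basic facts about James tree spaces}\label{secJT}

Let $(T,\prec)$ be a tree, that is, a partial order in which the predecessors
of each node are well ordered. A segment is an order convex chain, and an
antichain is a set of pairwise incomparable nodes. We call $T$ \emph{special}
if countably many antichains cover it. Equivalently, there is a map
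$c:T\To\mathbb N$ which is one-to-one on every chain.

For a finitely supported $f:T\To\mathbb R$ and a segment $\alpha$, put
$\chi_\alpha(f)=\sum_{t\in\alpha}f(t)$ and
$$\|f\|=\sup\Big(\sum_{i=1}^n\chi_{\alpha_i}(f)^2\Big)^{1/2},$$
the supremum being taken over finite families of pairwise disjoint segments.
The completion is the James tree space $JT$. Each $\chi_\alpha$ extends to an
element of $JT^\ast$, and we write $e_t$ for the unit vector at the node $t$.
These spaces do not contain $\ell_1$ (see \cite{James,HagOde} and
\cite[Section 1]{Aviles}), although our proofs make no use of this.

The completed tree $\bar T$ consists of the downward closed chains of $T$,
including the empty one, ordered by inclusion. A node $t$ is identified with
$\{s:s\preceq t\}\in\bar T$. For $\sigma\in\bar T$, let $\sigma^+$ be the set
of nodes of $T$ whose set of strict predecessors is $\sigma$. It is an
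antichain, and for $t\in T$ the set $t^+$ consists of the immediate successors
of $t$. If $\sigma\subsetneq\tau$ in $\bar T$, then $\tau\setminus\sigma$ is a
segment and its least element belongs to $\sigma^+$.

\begin{lem}\label{weaklynull}
Let $s_1,s_2,\ldots$ be pairwise incomparable nodes, and let $y_n$ be a convex
combination of functionals $\chi_\alpha$, where the $\alpha$ are segments with
least element $s_n$. Then $\|y_n\|\geq1$ for all $n$, and $y_n\to0$ weakly in
$JT^\ast$.
\end{lem}

\begin{proof}
The first assertion holds because $y_n(e_{s_n})=1$. Segments with incomparable
least elements are disjoint. So if each $y_n$ is a single $\chi_\alpha$, the
Cauchy--Schwarz inequality gives $\|\sum a_ny_n\|\leq(\sum a_n^2)^{1/2}$ for
finitely supported scalars $(a_n)$. The left side is convex in each $y_n$, so
the inequality holds in general. Thus $(y_n)$ is the image of the basis of
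$\ell_2$ under a bounded operator.
\end{proof}

The next lemma is known \cite{ArgMerWLD,ArgMerWUR}, and we include its proof.
A space is weakly Lindel\"of determined if it has a linearly dense subset on
which every continuous linear functional has countable support.

\begin{lem}\label{classes}
Let $T$ be a tree.
\begin{enumerate}
\item If $T$ is special, then $JT$ is weakly compactly generated and $JT^\ast$
has an equivalent strictly convex norm.
\item If all chains of $T$ are countable, then $JT$ is weakly Lindel\"of
determined.
\end{enumerate}
\end{lem}

\begin{proof}
A segment meets an antichain at most once, so the vectors $e_t$ indexed by an
antichain are isometrically equivalent to an orthonormal family.

(1) Let $c:T\To\mathbb N$ be one-to-one on chains. Sending the $t$-th basic
vector to $2^{-c(t)}e_t$ defines a bounded operator $R:\ell_2(T)\To JT$ with
dense range. Hence $JT$ is weakly compactly generated. Also $R^\ast$ is
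one-to-one, so the norm $\|x\|+\|R^\ast x\|_2$ on $JT^\ast$ is strictly convex.

(2) For $x\in JT^\ast$ and $\varepsilon>0$, the set
$\{t:|x(e_t)|>\varepsilon\}$ contains no infinite antichain. By the
Dushnik--Miller theorem \cite{DusMil}, every uncountable partial order
contains an infinite antichain or an uncountable chain. So this set is
countable.
\end{proof}

\section{The relation with increasing functions on $\bar T$}\label{secmu}

\begin{defn}[Haydon]
Let $\rho:\bar T\To\mathbb R$ be increasing, in the sense that
$\rho(\sigma)\leq\rho(\tau)$ for $\sigma\subseteq\tau$. We say that
$\sigma\in\bar T$ is a \emph{bad point} of $\rho$ if there are distinct nodes
$s_1,s_2,\ldots$ in $\sigma^+$ with $\rho(s_n)\to\rho(\sigma)$.
\end{defn}

Given an equivalent norm $\tn{\cdot}$ on $JT^\ast$ and $\sigma\in\bar T$, we
set
$$K_\sigma=\operatorname{conv}\{\chi_\tau:\sigma\subseteq\tau\in\bar T\},
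\qquad \mu(\sigma)=\inf\{\tn{x}:x\in K_\sigma\}.$$
The sets $K_\sigma$ decrease as $\sigma$ grows, so $\mu$ is increasing.

The same infimum without the convex hull appears in \cite[Section 2]{Aviles},
where it is applied to Kadec norms. Taking the convex hull makes it detect
strict convexity too, and the proof below follows that of
\cite[Section 3]{Haydontrees} for continuous functions.

\begin{prop}\label{key}
Let $\tn{\cdot}$ be an equivalent norm on $JT^\ast$.
\begin{enumerate}
\item If $\mu$ has a bad point, then $\tn{\cdot}$ is not Kadec.
\item If $\mu$ has bad points $\sigma\subsetneq\tau$ with
$\mu(\sigma)=\mu(\tau)$, then $\tn{\cdot}$ is not strictly convex.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\sigma$ be a bad point, with $(s_n)$ as in the definition. Choose
$x_n\in K_{s_n}$ with $\tn{x_n}<\mu(s_n)+1/n$, so that
$\tn{x_n}\to\mu(\sigma)$. Lemma~\ref{weaklynull} applies to
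$y_n=x_n-\chi_\sigma$, and shows that $x_n\to\chi_\sigma$ weakly but not in
norm. Since $\chi_\sigma\in K_\sigma$ and the norm is weakly lower
semicontinuous,
$$\mu(\sigma)\leq\tn{\chi_\sigma}\leq\lim_n\tn{x_n}=\mu(\sigma).$$
Thus $\tn{x_n}\to\tn{\chi_\sigma}$. This limit is not zero, as $(x_n)$ does
not converge in norm, and normalizing the vectors gives (1).

We have also shown that $\tn{\chi_\sigma}=\mu(\sigma)$ at every bad point. In
the situation of (2), therefore, $\chi_\sigma$ and $\chi_\tau$ are two
different points of least norm in the convex set $K_\sigma$. Their midpoint
has the same norm.
\end{proof}

\section{When $T$ is a countable union of antichains}\label{secspecial}

\begin{thm}[Avil\'es]\label{special}
For a special tree $T$, the following conditions are equivalent:
\begin{enumerate}
\item $\bar T$ is special.
\item $JT^\ast$ has an equivalent Kadec norm.
\item $JT^\ast$ has an equivalent LUR norm.
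\end{enumerate}
\end{thm}

For $(1)\Rightarrow(3)$ we quote the same two results as \cite{Aviles}.
Brackebusch \cite{Brackebusch} proved that $JT^{\ast\ast}$ is isometric to the
James tree space over $\bar T\setminus\{\emptyset\}$. Under (1), that space is
weakly compactly generated by Lemma~\ref{classes}. By
\cite[Theorem VII.2.7]{DGZ}, a Banach space whose dual is weakly compactly
generated has an equivalent LUR norm, and we apply this to $JT^\ast$. Since LUR
norms are Kadec, only $(2)\Rightarrow(1)$ remains. The count below shortens
the argument of \cite[Section 3]{Aviles}. It is related to Haydon's
characterization of special trees by bad points, for which see
\cite[Proposition 1]{Smith}.

\begin{proof}[Proof of $(2)\Rightarrow(1)$]
Fix $c:T\To\mathbb N$ one-to-one on chains, and a Kadec norm on $JT^\ast$. By
Proposition~\ref{key}, $\mu$ has no bad points. So for each $\sigma\in\bar T$
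there is a rational $q>\mu(\sigma)$ such that only finitely many
$s\in\sigma^+$ satisfy $\mu(s)<q$. Choose $n$ with $c(s)\leq n$ for all these
$s$, and let $k$ be the number of nodes $t\in\sigma$ with $c(t)\leq n$, which
is finite. Label $\sigma$ with the triple $(q,n,k)$. Suppose that
$\sigma\subsetneq\tau$ have the same $q$ and $n$, and let
$s=\min(\tau\setminus\sigma)\in\sigma^+$. Then $\mu(s)\leq\mu(\tau)<q$, so
$c(s)\leq n$, and $\tau$ has a larger $k$ than $\sigma$. Hence each of the
countably many labels is carried by an antichain of $\bar T$.
\end{proof}

\section{Baire trees and the failure of both renormings}\label{secBaire}

For $S\subseteq T$, let $\hat S$ be the set of nodes $t$ such that
$t\preceq s$ for some $s\in S$.

\begin{thm}[Avil\'es]\label{Baire}
Suppose that the tree $T$ satisfies:
\begin{itemize}
\item[(T1)] $t^+$ is infinite for every $t\in T$.
\item[(T2)] $T\neq\bigcup_n\hat S_n$ for every sequence $(S_n)$ of antichains.
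\end{itemize}
Then no equivalent norm on $JT^\ast$ is strictly convex, and none is Kadec.
\end{thm}

The role of (T2) is to make an increasing function constant above some node,
as in Haydon's work on Baire trees \cite{HaydonBaire}.

\begin{proof}
Fix an equivalent norm. For $q\in\mathbb Q$, let $S_q$ be the antichain of
minimal elements of $\{s\in T:\mu(s)>q\}$. By (T2) there is a node $t$ which
lies in no $\hat S_q$. If some node $u\succ t$ had $\mu(u)>\mu(t)$, we could
take a rational $q$ strictly between these values. The least $s\preceq u$ with
$\mu(s)>q$ would then belong to $S_q$ and lie above $t$, which is impossible.
So $\mu$ is constant on $\{u\in T:u\succeq t\}$, and by (T1) all these nodes
are bad points. Now apply Proposition~\ref{key} to $t$ and one of its
immediate successors.
\end{proof}

\section{About two trees of Kurepa}\label{secKurepa}

Let $D$ be either $\mathbb Q$ or $\mathbb R$.

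\begin{defn}
The tree $T_D$ consists of the well ordered subsets of $D$ which have a
largest element, with $s\prec t$ when $s$ is a proper initial part of $t$.
\end{defn}

\begin{thm}\label{examples}
The trees $T_{\mathbb Q}$ and $T_{\mathbb R}$ have the following properties.
\begin{enumerate}
\item $JT_{\mathbb Q}$ is weakly compactly generated, and its dual has an
equivalent strictly convex norm but no equivalent Kadec norm.
\item $JT_{\mathbb R}$ is weakly Lindel\"of determined, and its dual has
neither an equivalent strictly convex norm nor an equivalent Kadec norm.
\end{enumerate}
\end{thm}

The first space is the one in \cite{Aviles}, and the second replaces the space
built there on Todor\v{c}evi\'c's tree.

We identify $\bar T_D$ with the set of all well ordered subsets $w$ of $D$,
ordered by end extension, by letting $w$ stand for the chain
$\{w\cap(-\infty,x]:x\in w\}$. Then $w^+$ consists of the sets $w\cup\{x\}$,
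where $x\in D$ is greater than every element of $w$.

The first assertion of the next lemma is due to Haydon for $D=\mathbb Q$, see
\cite[Section 1]{Smith}. Our proof is modelled on Kurepa's argument that no
strictly increasing map sends $\bar T_D$ into $D$ \cite{Kurepa,Todorcevic}.
Over $\mathbb R$ it gives a second bad point as well. (Haydon
\cite[Section 10]{Haydontrees} rules out strictly convex norms in a related
setting by adding new nodes to a tree.)

\begin{lem}\label{Zorn}
Every increasing function $\rho:\bar T_D\To\mathbb R$ has a bad point. If
$D=\mathbb R$, it has two different comparable bad points at which it takes
the same value.
\end{lem}

\begin{proof}
Let $W$ be the set of all $w\in\bar T_D$ such that
$w\subseteq(-\infty,\rho(w))$. It contains $\emptyset$, and it is closed under
unions of chains of $\bar T_D$ because $\rho$ is increasing. By Zorn's lemma
it has an element $w$ which is maximal for end extension. Put $r=\rho(w)$, so
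that $w\subseteq(-\infty,r)$. A node $v\in T_D$ which properly extends $w$ is
not in $W$, and therefore
\begin{equation}\label{squeeze}
r\leq\rho(v)\leq\max v.
\end{equation}
Take a sequence $(x_n)$ in $D$ which decreases strictly to $r$. The nodes
$w\cup\{x_n\}$ belong to $w^+$, and $\rho(w\cup\{x_n\})\to r$ by
\eqref{squeeze}. So $w$ is a bad point. If $D=\mathbb R$, then
$w'=w\cup\{r\}$ is a node which properly extends $w$. Now \eqref{squeeze}
gives $\rho(w')=r$ and $\rho(w'\cup\{x_n\})\to r$, so $w'$ is a bad point too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples}]
The map $t\mapsto\max t$ is strictly increasing from $T_D$ into $D$. Hence
$T_{\mathbb Q}$ is special, and the chains of $T_{\mathbb R}$ are countable,
since well ordered sets of reals are countable. Lemma~\ref{classes} gives the
positive assertions. For the negative ones, take any equivalent norm on
$(JT_D)^\ast$, apply Lemma~\ref{Zorn} to its function $\mu$, and use
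Proposition~\ref{key}.
\end{proof}

\end{document}
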